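\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\title{On partitions of homogeneous continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem*{ThmA}{Theorem \ref{main}}
\newtheorem*{ThmB}{Theorem \ref{stretch}}
\newtheorem*{ThmC}{Theorem \ref{bubble}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}{Example}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{abstract}
We show that an $n$-dimensional homogeneous continuum is an Alexandroff manifold whenever its $n$-th cohomology is nonzero for some local system of coefficients. For constant coefficients this was known under the additional assumption that the continuum is an absolute neighborhood retract. We use no local assumption. The proof rests on the fact that an irreducible carrier of a top-dimensional class can be stretched by homeomorphisms until it is as dense as one likes. We also show that if the top cohomology is finitely generated, then it vanishes on every proper closed subset.
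\end{abstract}

\maketitle

\section{Introduction}

A space is \textbf{homogeneous} if its homeomorphism group acts transitively. Homogeneous continua need not resemble manifolds locally, but like manifolds they are difficult to separate. Krupski \cite{Kr} proved that an $n$-dimensional homogeneous continuum is a Cantor manifold, which means that no closed set of dimension $\leq n-2$ separates it. Such continua were later shown to be strong Cantor manifolds \cite{KKTV} and Mazurkiewicz manifolds \cite{KV}.

Alexandroff \cite{Al} introduced a quantitative property of this kind. An $n$-dimensional continuum is an \textbf{Alexandroff manifold}, or a \textbf{$V^n$-continuum}, if for any two disjoint closed sets with nonempty interiors there is an $\epsilon>0$ such that no partition between them admits an $\epsilon$-map into a compactum of dimension $\leq n-2$. The point is that one $\epsilon$ must serve for all partitions. Whether every finite-dimensional homogeneous continuum is an Alexandroff manifold is a question arising from the work of Karassev, Krupski, Todorov and Valov (see \cite{KKTV}, \cite{KTV}, \cite{TV}).

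The closest earlier result is the main theorem of Karassev, Todorov and Valov \cite{KTV}. It gives a positive answer when the continuum has nonzero top cohomology and is an absolute neighborhood retract (ANR). We remove the second hypothesis and weaken the first.

\begin{bigtheorem}\label{main}
Let $X$ be a homogeneous continuum of dimension $n\geq 1$. If $H^n(X;\LL)\neq 0$ for some local system $\LL$, then $X$ is a $V^n$-continuum. This applies in each of the following cases:
\begin{enumerate}
\item Some closed set $C\subseteq X$ has $H^n(C;G)\neq 0$ for some abelian group $G$.
\item $X$ is a subset of $S^{n+1}$ with disconnected complement.
\item $n\geq 3$ and the shape dimension of $X$ equals $n$.
\end{enumerate}
\end{bigtheorem}

This settles the question for all continua with nonzero top cohomology, whether or not they are locally connected. It does not settle the question in full. The case in which $H^n(X;\LL)=0$ for every $\LL$ is not decided here.

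Theorem \ref{main} comes from a transitivity property of the homeomorphism group. A closed set is a \textbf{minimal carrier} of a cohomology class if the class is nonzero on it and zero on each of its proper closed subsets. We call $\LL$ \textbf{$n$-admissible} if $H^{n+1}_c(U;\LL)=0$ for all open $U\subseteq X$. This is automatic when $\dim X\leq n$.

\begin{bigtheorem}\label{stretch}
Let $X$ be a homogeneous continuum and $\LL$ an $n$-admissible local system. Let $K_1,\ldots,K_m$ be minimal carriers of classes in $H^n(X;\LL)$, not necessarily distinct, and let $A_1,\ldots,A_m$ be nonempty open sets. Then every open subgroup of $\Homeo(X)$ contains an element $g$ with $gK_i\cap A_i\neq\emptyset$ for all $i$.
\end{bigtheorem}

In particular $X$ is a Hausdorff limit of translates of any one minimal carrier. This holds even though a homogeneous continuum need not be $2$-homogeneous.

Yokoi \cite{Yo} proved that in a homogeneous ANR continuum with nonzero top integral cohomology, every proper closed subset has zero cohomology in that degree. Valov \cite{Va} extended this to other coefficients and derived a cohomological form of the Alexandroff property. We show that finite generation of a single group can replace the ANR hypothesis.

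\begin{bigtheorem}\label{bubble}
Let $X$ be a homogeneous continuum and $G$ an abelian group with $\dim_G X=n\geq 1$. Suppose that $H^n(X;G)$ is nonzero and finitely generated as a module over $\operatorname{End}(G)$. Then:
\begin{enumerate}
\item $H^n(C;G)=0$ for every proper closed subset $C$ of $X$.
\item For disjoint nonempty open sets $A$ and $B$ there is a class in the group $H^{n-1}(X\setminus(A\cup B);G)$ which is nonzero on every partition between $A$ and $B$.
\end{enumerate}
\end{bigtheorem}

Two of our ingredients are standard. The use of the Effros theorem to move a carrier of a cohomology class appears in \cite{Kr}, \cite{KKTV} and \cite{KTV}. The connection between minimal carriers and $V^n$-continua is found in work of Kuzminov and Stefanov (see \cite{St} and \cite{KTV}). The additional step is to hold part of a carrier in place while another part is moved. We do this with an auxiliary class supported in a prescribed open set, whose stabilizer is still transitive.

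Section \ref{prelim} collects what we need about cohomology and homeomorphism groups. Theorem \ref{stretch} and two consequences are proved in Section \ref{moving}. In Section \ref{partitions} we prove Theorem \ref{main}, by way of a stronger statement about sets which need not be closed. Section \ref{finite} contains Theorem \ref{bubble}. In Section \ref{limits} we test the hypotheses on examples and describe the remaining case.

\section{Preliminaries}\label{prelim}

A compactum is a compact metric space, and a continuum is a nonempty connected compactum. A closed set $P\subseteq X$ is a \textbf{partition} between $A$ and $B$ if $X\setminus P$ is the union of two disjoint open sets, one containing $A$ and the other containing $B$. An \textbf{$\epsilon$-map} is a continuous map whose fibers have diameter $<\epsilon$. A family of sets has \textbf{order} $\leq k$ if no point lies in more than $k$ of its members.

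A \textbf{local system} on a compactum $X$ will mean a sheaf $f^*\LL_0$, where $f$ is a continuous map from $X$ to a compact polyhedron and $\LL_0$ is a locally constant sheaf of abelian groups on that polyhedron. Constant coefficients are a special case. Cohomology is sheaf cohomology, and we omit the coefficients when they are understood. We use the following facts, for which \cite{Br} is a reference.

\begin{enumerate}
\item[(H1)] If $C$ is closed in a locally compact metric space $Y$, there is an exact sequence
$$\cdots\to H^k_c(Y\setminus C)\to H^k_c(Y)\to H^k_c(C)\xrightarrow{\partial} H^{k+1}_c(Y\setminus C)\to\cdots$$
It is natural with respect to restriction to closed sets and extension by zero from open sets.

\item[(H2)] The cohomology of a compact subset of a metric space is the direct limit of the cohomology of its open neighborhoods. Cohomology also takes inverse limits of compacta, with pulled back coefficients, to direct limits.

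\item[(H3)] If $C$ is a compactum and the coefficients are locally constant on $C\times[0,1]$, then restriction to either end is an isomorphism on cohomology.

\item[(H4)] Each class on a compactum is represented by an alternating \v{C}ech cocycle on a finite open cover.
\end{enumerate}

If $\dim X\leq n$, then every local system on $X$ is $n$-admissible. The constant system $G$ is $n$-admissible if the cohomological dimension $\dim_G X$ is at most $n$, which can happen for infinite-dimensional $X$.

\begin{lemma}\label{onto}
Let $\LL$ be $n$-admissible on a compactum $X$. If $U\subseteq X$ is open and $C\subseteq X$ is closed, then the restriction $H^n_c(U)\to H^n_c(U\cap C)$ is onto. In particular $H^n(X)\to H^n(C)$ is onto.
\end{lemma}

\begin{proof}
The next term in the sequence (H1) is $H^{n+1}_c(U\setminus C)=0$.
\end{proof}

\begin{definition}
A closed set $C\subseteq X$ \textbf{carries} $u\in H^k(X;\LL)$ if $u|C\neq 0$.
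\end{definition}

\begin{lemma}\label{minimal}
Every closed set which carries $u$ contains a minimal carrier of $u$.
\end{lemma}

\begin{proof}
Consider a chain of closed sets carrying $u$. If $u$ vanished on the intersection, then by (H2) it would vanish on a neighborhood of the intersection. By compactness this neighborhood contains a member of the chain, which is impossible. Now apply Zorn's lemma.
\end{proof}

We give $\Homeo(X)$ the topology of uniform convergence. The following consequence of the Baire category theorem is from \cite{Ef}.

\begin{theorem*}(E. Effros)
Let $X$ be a homogeneous compactum, $x\in X$, and $W$ a neighborhood of the identity in $\Homeo(X)$. Then $Wx$ is a neighborhood of $x$.
\end{theorem*}

\begin{lemma}\label{transitive}
If $X$ is a homogeneous continuum, then every open subgroup of $\Homeo(X)$ acts transitively on $X$.
\end{lemma}

\begin{proof}
The orbits of such a subgroup are open by the Effros theorem. They are pairwise disjoint and cover the connected space $X$, so there is only one.
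\end{proof}

\section{Moving carriers}\label{moving}

In this section we attach an open subgroup to each cohomology class, and then use these subgroups to prove Theorem \ref{stretch}. A homeomorphism need not preserve a given local system, so we define the subgroup through carriers.

\begin{definition}
For $u\in H^k(X;\LL)$ let $\Gamma(u)$ be the set of all $g\in\Homeo(X)$ such that, for every closed $C\subseteq X$, the set $C$ carries $u$ if and only if $gC$ does.
\end{definition}

The set $\Gamma(u)$ is a subgroup, and its elements permute the minimal carriers of $u$.

\begin{lemma}\label{open}
Let $X$ be a compactum and $u\in H^k(X;\LL)$. Then $\Gamma(u)$ is open in $\Homeo(X)$. If $\LL$ is constant, then the subgroup $\{g: g^*u=u\}$ is also open.
\end{lemma}

\begin{proof}
Embed $X$ in the Hilbert cube $Q$, regarded as a convex subset of $\ell^2$. Write $\LL=f^*\LL_0$. Compact polyhedra are ANRs, so $f$ extends over an open neighborhood of $X$ in $Q$, and therefore so does $\LL$. By (H2) there is a smaller open neighborhood $O$ and a class $\overline{u}\in H^k(O;\LL)$ with $\overline{u}|X=u$. Choose $\delta>0$ so that $O$ contains the $\delta$-neighborhood of $X$ in $Q$.

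Suppose $g\in\Homeo(X)$ moves every point by less than $\delta$. For closed $C\subseteq X$ define
$$F:C\times[0,1]\to O,\qquad F(x,t)=(1-t)x+tg(x).$$
By (H3), the class $F^*\overline{u}$ vanishes on one end of the cylinder exactly when it vanishes on the other. The map $F$ takes the two ends homeomorphically onto $C$ and $gC$. Hence $u|C=0$ if and only if $u|gC=0$. The subgroup $\Gamma(u)$ thus contains a neighborhood of the identity, and so it is open. For constant coefficients, the same homotopy with $C=X$ shows that $g^*u=u$.
\end{proof}

The next lemma supplies the classes which hold a carrier in place.

\begin{lemma}\label{pin}
Let $\LL$ be $n$-admissible on a compactum $X$, and let $K$ be a minimal carrier of $u\in H^n(X)$. If $A$ is an open set meeting $K$, then there is a class $v\in H^n(X)$ with
$$v|K=u|K\neq 0\qquad\text{and}\qquad v|(X\setminus A)=0.$$
Moreover $hK\cap A\neq\emptyset$ for every $h\in\Gamma(v)$.
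\end{lemma}

\begin{proof}
The set $K\setminus A$ is a proper closed subset of $K$, so $u$ vanishes on it. By (H1) the class $u|K$ is the extension by zero of some $a\in H^n_c(K\cap A)$. By Lemma \ref{onto} we may lift $a$ to $\widetilde{a}\in H^n_c(A)$. Let $v\in H^n(X)$ be the extension by zero of $\widetilde{a}$. Naturality gives $v|K=u|K$, and exactness gives $v|(X\setminus A)=0$.

If $h\in\Gamma(v)$ then $hK$ carries $v$, and so $hK$ is not contained in $X\setminus A$.
\end{proof}

\begin{ThmB}
Let $X$ be a homogeneous continuum and $\LL$ an $n$-admissible local system. Let $K_1,\ldots,K_m$ be minimal carriers of classes in $H^n(X;\LL)$, not necessarily distinct, and let $A_1,\ldots,A_m$ be nonempty open sets. Then every open subgroup of $\Homeo(X)$ contains an element $g$ with $gK_i\cap A_i\neq\emptyset$ for all $i$.
\end{ThmB}

\begin{proof}
Let $\Gamma$ be the given open subgroup, and let $K_i$ be a minimal carrier of $u_i$. By Lemma \ref{open} the subgroup
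$$\Gamma_0=\Gamma\cap\Gamma(u_1)\cap\cdots\cap\Gamma(u_m)$$
is open. We construct $g_0,\ldots,g_m\in\Gamma_0$ such that $g_jK_i$ meets $A_i$ whenever $i\leq j$. Let $g_0$ be the identity.

Suppose that $g_j$ has been found and $j<m$. For each $i\leq j$ the set $g_jK_i$ is a minimal carrier of $u_i$ which meets $A_i$. Let $v_i$ be the class which Lemma \ref{pin} provides for $g_jK_i$ and $A_i$. The subgroup
$$\Gamma_0\cap\Gamma(v_1)\cap\cdots\cap\Gamma(v_j)$$
is open, and so it is transitive by Lemma \ref{transitive}. Choose $h$ in this subgroup taking some point of $g_jK_{j+1}$ into $A_{j+1}$, and put $g_{j+1}=hg_j$. Then $g_{j+1}K_{j+1}$ meets $A_{j+1}$. For $i\leq j$, the set $g_{j+1}K_i$ meets $A_i$ by the last assertion of Lemma \ref{pin}. This completes the induction, and we take $g=g_m$.
\end{proof}

Our first consequence restricts the families of closed sets which all homeomorphisms can preserve.

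\begin{corollary}\label{dense}
Let $X$ be a homogeneous continuum and $\LL$ an $n$-admissible local system. If $C\subseteq X$ is closed and $H^n(C;\LL)\neq 0$, then there are $g_j\in\Homeo(X)$ with $g_jC\to X$ in the Hausdorff metric. Hence, if a family of nonempty proper closed subsets of $X$ is closed in the hyperspace and invariant under $\Homeo(X)$, then each member has zero $n$-th cohomology.
\end{corollary}

\begin{proof}
By Lemmas \ref{onto} and \ref{minimal}, the set $C$ contains a minimal carrier $K$ of a class in $H^n(X)$. Cover $X$ by finitely many nonempty open sets of diameter $<1/j$, and apply Theorem \ref{stretch} with every $K_i$ equal to $K$. The resulting translate of $C$ is $(1/j)$-dense. The second assertion follows from the first.
\end{proof}

When there are small carriers we obtain an approximate form of $m$-homogeneity.

\begin{corollary}
Let $X$ be a homogeneous continuum with $\dim_G X\leq n$. Suppose $X$ contains closed sets $C$ of arbitrarily small diameter with $H^n(C;G)\neq 0$. Then for each $m$, the points of $X^m$ with dense orbit under the diagonal action of $\Homeo(X)$ form a dense $G_\delta$ set.
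\end{corollary}

\begin{proof}
Some sequence of such sets converges to a single point, and a homeomorphism can take this point into any nonempty open set. By Lemmas \ref{onto} and \ref{minimal}, every nonempty open set therefore contains a minimal carrier of a class in $H^n(X;G)$.

Given nonempty open sets $U_1,\ldots,U_m$ and $A_1,\ldots,A_m$, choose minimal carriers $K_i\subseteq U_i$. Theorem \ref{stretch} gives a translate of $\prod_i U_i$ which meets $\prod_i A_i$. Thus the union of the translates of any nonempty open subset of $X^m$ is open and dense. Intersect these unions over a countable base and apply the Baire category theorem.
\end{proof}

\section{Alexandroff manifolds}\label{partitions}

We turn to partitions. The first two lemmas are versions of known facts (compare \cite{St} and \cite{KTV}). We prove them because we allow local coefficients.

\begin{lemma}\label{oneclass}
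Let $n\geq 1$ and let $K$ be a minimal carrier of $u\in H^n(X;\LL)$. Let $A$ and $B$ be disjoint nonempty relatively open subsets of $K$. Then there is a class $e\in H^{n-1}(K\setminus(A\cup B))$ such that $e|P\neq 0$ for every partition $P$ of $K$ between $A$ and $B$.
\end{lemma}

\begin{proof}
By minimality and (H1), the class $u|K$ is the extension by zero of some $a\in H^n_c(A)$, and also of some $b\in H^n_c(B)$. The element
$$(a,-b)\in H^n_c(A)\oplus H^n_c(B)=H^n_c(A\cup B)$$
then has zero image in $H^n(K)$. By exactness it equals $\partial e$ for some class $e\in H^{n-1}(K\setminus(A\cup B))$.

Let $P$ be a partition, and write $K\setminus P=U\sqcup V$ with $U\supseteq A$ and $V\supseteq B$ open in $K$. By naturality, the coboundary of $e|P$ in $H^n_c(U)\oplus H^n_c(V)$ is the extension by zero of $(a,-b)$. Its first coordinate has image $u|K\neq 0$ in $H^n(K)$. Hence $e|P\neq 0$.
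\end{proof}

\begin{lemma}\label{width}
Let $Y$ be a compactum, $k\geq 0$ and $e\in H^k(Y;\LL)$. There is an $\epsilon>0$ such that $e$ vanishes on each closed set $P\subseteq Y$ which has a cover of order $\leq k$ by relatively open sets of diameter $<\epsilon$.
\end{lemma}

\begin{proof}
Represent $e$ as in (H4), and let $\epsilon$ be a Lebesgue number of the cover used. The given cover of $P$ refines the trace of that cover, so $e|P$ is represented by an alternating $k$-cocycle on it. Any $k+1$ distinct members of this cover of $P$ have empty intersection. The cocycle is therefore zero.
\end{proof}

We can now show that a set cannot block all continua between two fixed open sets if it is sufficiently close to being $(n-2)$-dimensional. The set is not required to be closed.

\begin{theorem}\label{cuts}
Let $X$ be a homogeneous continuum, $n\geq 1$, and $\LL$ an $n$-admissible local system with $H^n(X;\LL)\neq 0$. Let $A$ and $B$ be disjoint closed sets with nonempty interiors. Then there is an $\epsilon>0$ with the following property. If $M\subseteq X\setminus(A\cup B)$ is covered by a family of order $\leq n-1$ consisting of open subsets of $X$ of diameter $<\epsilon$, then $X\setminus M$ contains a continuum meeting both $A$ and $B$.
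\end{theorem}

\begin{proof}
Choose a nonzero $u\in H^n(X)$ and a minimal carrier of $u$. Applying Theorem \ref{stretch} with the open subgroup $\Gamma(u)$, we obtain a minimal carrier $K$ of $u$ which meets the interiors of both $A$ and $B$. Put
$$A'=K\cap\operatorname{int}A,\qquad B'=K\cap\operatorname{int}B.$$
Let $e\in H^{n-1}(K\setminus(A'\cup B'))$ be given by Lemma \ref{oneclass}, and let $\epsilon$ be given for $e$ by Lemma \ref{width}.

Let $M$ be as in the statement. We may remove $A\cup B$ from each member of the covering family, so that its union $O$ is an open set disjoint from $A\cup B$. We claim that some component of the compactum $K\setminus O$ meets both $A$ and $B$. Such a component is the required continuum.

Suppose there is none. Components and quasicomponents agree in a compactum, so by compactness $K\setminus O$ is the union of disjoint closed sets $C_1\supseteq K\cap A$ and $C_2\supseteq K\cap B$. Choose disjoint open subsets $U\supseteq C_1$ and $V\supseteq C_2$ of $K$. The set $P=K\setminus(U\cup V)$ is a partition of $K$ between $A'$ and $B'$, and so $e|P\neq 0$. But $P\subseteq O$, so $P$ has an open cover of order $\leq n-1$ by sets of diameter $<\epsilon$. This gives $e|P=0$, a contradiction.
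\end{proof}

\begin{ThmA}
Let $X$ be a homogeneous continuum of dimension $n\geq 1$. If $H^n(X;\LL)\neq 0$ for some local system $\LL$, then $X$ is a $V^n$-continuum. This applies in each of the following cases:
\begin{enumerate}
\item Some closed set $C\subseteq X$ has $H^n(C;G)\neq 0$ for some abelian group $G$.
\item $X$ is a subset of $S^{n+1}$ with disconnected complement.
\item $n\geq 3$ and the shape dimension of $X$ equals $n$.
\end{enumerate}
\end{ThmA}

\begin{proof}
The system $\LL$ is $n$-admissible because $\dim X=n$. Let $A$ and $B$ be disjoint closed sets with nonempty interiors, and take $\epsilon$ from Theorem \ref{cuts}. Suppose a partition $P$ between $A$ and $B$ admits an $\epsilon$-map into a compactum of dimension $\leq n-2$. Pulling back a sufficiently fine closed cover of the target, we get a finite closed cover of $P$ of order $\leq n-1$ by sets of diameter $<\epsilon$. Replace these sets by small open neighborhoods in $X$. By compactness this can be done while keeping the bounds on order and diameter. Theorem \ref{cuts} now gives a continuum in $X\setminus P$ meeting $A$ and $B$, which is impossible for a partition. Thus $X$ is a $V^n$-continuum.

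It remains to check the three cases. In case (1), Lemma \ref{onto} gives $H^n(X;G)\neq 0$. In case (2), Alexander duality gives $H^n(X;\Z)\cong\widetilde{H}_0(S^{n+1}\setminus X;\Z)\neq 0$.

Case (3) is a standard application of obstruction theory (compare \cite{No}). By Freudenthal's theorem, $X$ is the inverse limit of connected compact polyhedra $N_i$ of dimension $\leq n$. Fix $i$ and write $N=N_i$. Since $n\geq 3$, the groups $\pi_n(N,N^{(n-1)})$ form a local system $\LL_0$ of abelian groups on $N$. Let $o\in H^n(N;\LL_0)$ be the primary obstruction to deforming the identity of $N$ into the skeleton $N^{(n-1)}$.

Assume that $H^n(X;\LL)=0$ for every $\LL$. By (H2), the class $o$ pulls back to zero on some $N_j$ with $j\geq i$. There are no higher obstructions, because $\dim N_j\leq n$. So the bonding map $N_j\to N$ deforms into $N^{(n-1)}$, and the projection $X\to N$ does too. Every map from $X$ to a polyhedron factors up to homotopy through some $N_i$. Hence the shape dimension of $X$ is at most $n-1$, contrary to (3).
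\end{proof}

\section{Finitely generated cohomology}\label{finite}

In Section \ref{moving} the open subgroup had to be made smaller each time a new class was introduced. Under a finite generation hypothesis, one open subgroup fixes all classes at once.

\begin{ThmC}
Let $X$ be a homogeneous continuum and $G$ an abelian group with $\dim_G X=n\geq 1$. Suppose that $H^n(X;G)$ is nonzero and finitely generated as a module over $\operatorname{End}(G)$. Then:
\begin{enumerate}
\item $H^n(C;G)=0$ for every proper closed subset $C$ of $X$.
\item For disjoint nonempty open sets $A$ and $B$ there is a class in the group $H^{n-1}(X\setminus(A\cup B);G)$ which is nonzero on every partition between $A$ and $B$.
\end{enumerate}
\end{ThmC}

\begin{proof}
Homeomorphisms act on $H^n(X;G)$ by $\operatorname{End}(G)$-linear maps. Applying Lemma \ref{open} to a finite set of generators, we see that the kernel $\Gamma$ of this action is open. It is transitive by Lemma \ref{transitive}.

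For open $U\subseteq X$ let $I(U)$ be the image of $H^n_c(U)$ in $H^n(X)$. If $g\in\Gamma$ then $I(gU)=I(U)$. For open $U$ and $V$ we have the Mayer--Vietoris sequence
$$H^n_c(U)\oplus H^n_c(V)\to H^n_c(U\cup V)\to H^{n+1}_c(U\cap V)=0,$$
so that $I(U\cup V)=I(U)+I(V)$. When $U$ is nonempty, finitely many of its $\Gamma$-translates cover $X$. It follows that $I(U)=H^n(X)$.

Now let $C$ be a proper closed subset, and take $U=X\setminus C$. By (H1) the restriction $H^n(X)\to H^n(C)$ is zero. It is also onto by Lemma \ref{onto}, and this proves (1). By (1), the space $X$ is a minimal carrier of every nonzero class in $H^n(X)$. Part (2) is then Lemma \ref{oneclass} with $K=X$.
\end{proof}

\begin{corollary}
Let $n\geq 1$ and let $X\subseteq S^{n+1}$ be a homogeneous continuum whose complement is disconnected and has finitely many components. Then $X$ is the boundary of each component.
\end{corollary}

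\begin{proof}
If $X$ had an interior point, then homogeneity and invariance of domain would make $X$ open in $S^{n+1}$, which is impossible. Hence $\dim X\leq n$. By Alexander duality $H^n(X;\Z)$ is nonzero and finitely generated. Theorem \ref{bubble} and duality show that no proper closed subset of $X$ separates $S^{n+1}$. The boundary of a complementary component lies in $X$ and separates $S^{n+1}$, so it equals $X$.
\end{proof}

\section{Examples and the remaining case}\label{limits}

We first check that the hypotheses of Theorems \ref{stretch} and \ref{bubble} cannot be dropped. Let $\mu^n$ denote the $n$-dimensional Menger compactum, which is homogeneous \cite{Be}.

\begin{example}
Theorem \ref{stretch} can fail below the top degree. Let $X=\mu^1\times S^1$, and let $u\in H^1(X;\Z)$ be pulled back from a generator of $H^1(S^1;\Z)$. Each circle $\{p\}\times S^1$ is a minimal carrier of $u$. Every homeomorphism of $X$ permutes these circles \cite{KKT}. So if $A$ and $B$ are disjoint open subsets of $\mu^1$, no translate of such a circle meets both $A\times S^1$ and $B\times S^1$.

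The same fact shows that $X$ is not $2$-homogeneous. Nevertheless, by Corollary \ref{dense}, every torus $J\times S^1$ with $J\subseteq\mu^1$ a simple closed curve has translates converging to $X$.
\end{example}

\begin{example}
Finite generation cannot be omitted from Theorem \ref{bubble}. The continuum $\mu^n$ contains an $n$-sphere as a proper closed subset, so part (1) of that theorem fails for it. Theorem \ref{main} applies to $\mu^n$, as it does to any $n$-dimensional homogeneous continuum containing a closed $n$-manifold (take $G=\Z/2\Z$).
\end{example}

Our method does not reach continua whose top cohomology vanishes for all local systems, such as finite products of pseudo-arcs. An $n$-dimensional continuum always has a nonzero class in $H^n(X,D;\Z)$ for some closed set $D$. However, homeomorphisms close to the identity may move $D$, and so the proof of Lemma \ref{open} does not produce an open subgroup preserving a relative class. By Theorem \ref{main}, what is left of the original problem is the following.

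\begin{question}
Let $X$ be an $n$-dimensional homogeneous continuum with $H^n(X;\LL)=0$ for every local system $\LL$. Must $X$ be a $V^n$-continuum?
\end{question}

\end{document}
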